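\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\QQ{\mathbb{Q}}
\newcommand\eps{\varepsilon}
\newcommand\eom{{\dashv}}
\newcommand\rev[1]{{#1}^{\mathsf{R}}}
\newcommand\tr[1]{{#1}^{\mathsf{T}}}
\newcommand\ser[1]{\QQ\langle\!\langle #1\rangle\!\rangle}
\newcommand\rd{\mathsf{read}}
\newcommand\push{\mathsf{push}}
\newcommand\pop{\mathsf{pop}}
\newcommand\poly{\mathrm{poly}}
\renewcommand\labelenumi{{\upshape(\roman{enumi})}}

\begin{document}

\title{Multiplicity Equivalence of Context-Free Grammars\\ Parsed from Opposite Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that multiplicity equivalence is decidable for two weighted context-free grammars if one refines an LR grammar and the other refines the mirror image of an LR grammar. The grammars may be ambiguous and of infinite index, and their parse trees may have unrelated shapes. For the corresponding pushdown automata the problem is in \textsf{coNEXPTIME}.
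\end{abstract}

\section{Introduction}
\label{sec:intro}

Grathwohl, Henglein and Kozen \cite{GHK13} axiomatize the equational theory of the context-free languages by a rule with infinitely many premises. Since the theory is not recursively enumerable, no effective system can replace theirs. It remains to find out which equations can be settled by finite means.

The undecidability proofs use idempotence of addition. If derivations are counted, a grammar denotes a power series in noncommuting variables, and it is a long-standing open problem whether equality of such series is decidable \cite{Kuich94,BCNSW23}. This is the \emph{multiplicity equivalence problem}. It includes equivalence of unambiguous grammars and is interreducible with equivalence of probabilistic pushdown automata \cite{FJKW14}.

Two difficulties meet in this problem: a word can have many derivations, and the two grammars can bracket it in different ways. Each has been overcome in the absence of the other. If the bracketings agree, the problem is one about weighted tree automata \cite{Seidl90}. If they differ, but both grammars are deterministic from left to right, it is solved by S\'enizergues's theorem \cite{Sen01}.

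In this paper we treat a case in which both difficulties occur. Call a series \emph{left-parsable} if it is computed by a weighted pushdown automaton whose stack movements are dictated by a deterministic one, and \emph{right-parsable} if its reversal is left-parsable. Left-parsable series are obtained, for example, by splitting each nonterminal of an LR($k$) grammar into several copies and giving arbitrary weights to the resulting productions. Our main result is that equality of a left-parsable and a right-parsable series is decidable, in \textsf{coNEXPTIME}. Weighted visibly pushdown automata define series of both kinds. Hence any two of them can be compared even if they disagree about which letters are calls and returns, and any of them can be compared with any left-parsable series.

The proof has two steps. First, the left parser gives linear rewriting rules for prefixes, and the right parser gives such rules for suffixes. Rules of the two kinds commute, so a least counterexample splits into a prefix and a suffix that are essentially irreducible. Second, on such pairs one series is rational in the prefix and the other is rational in the suffix. A separate rationality lemma over a skew field then reduces the comparison to pairs with one short member.

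We do not settle the general multiplicity equivalence problem, nor the case of two arbitrary left-parsable series.

\subsection{Related Work}

Semenov \cite{Semenov73} decides whether an unambiguous grammar generates a given regular language by letting the letters commute. Balaji et al.\ \cite{BCNSW23} study the complexity of the commutative problem and apply it to restricted classes of grammars; see also \cite{Kuich94,Raz93}.

McNaughton \cite{McN67} decides equivalence of parenthesis grammars, and Seidl \cite{Seidl90} gives the counterpart with multiplicities for tree automata. Kiefer et al.\ \cite{KMOWW13} show that equivalence of weighted visibly pushdown automata is interreducible with arithmetic circuit identity testing. All of these results assume a common bracketing. Lemma~\ref{lem:basic} below is a version of the basis argument behind them.

S\'enizergues \cite{Sen01} proves that equivalence of deterministic pushdown automata is decidable, and Stirling \cite{Stirling02} gives a nonelementary upper bound. We use neither result. For languages, as opposed to series, decidability for opposite directions can presumably also be extracted from S\'enizergues's theorem, and there our contribution is the elementary bound. The description of deterministic languages by rewriting under regular control is due to Chottin \cite{Chottin79} and S\'enizergues \cite{Sen90}. Lemma~\ref{lem:prefix} is a weighted form of it.

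Harju and Karhum\"aki \cite{HK91} decide multiplicity equivalence of multitape finite automata by carrying out Sch\"utzenberger's dimension argument \cite{Sch61} over a skew field. We borrow this device. In our setting each series has a finite linear representation along only one of the two tapes, and these are different tapes. Lemma~\ref{lem:separate} deals with this. It is modeled on the classical theorem that a separately rational analytic function is rational \cite{BM48}.

\section{Parsable Series}
\label{sec:parsable}

\subsection{Series and Orders}

Let $\Sigma$ be a finite alphabet. A \emph{series} is a map $f:\Sigma^*\to\QQ$, also written $\sum_w f(w)\,w$. Series form a ring $\ser\Sigma$. We extend $f$ linearly to finite linear combinations of words. The reversal of a word $w$ is $\rev w$, and $\rev f(w)=f(\rev w)$.

A series is \emph{recognizable of dimension $d$} if
\[
f(a_1\cdots a_\ell)=\lambda M(a_1)\cdots M(a_\ell)\kappa
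\]
for a row $\lambda$, a column $\kappa$ and $d\times d$ matrices $M(a)$ over $\QQ$. An example is the characteristic series of a language accepted by an unambiguous finite automaton with $d$ states.

We order words either by the \emph{shortlex order} (first by length, then lexicographically) or by its \emph{mirror image}, in which $x<y$ iff $\rev x$ precedes $\rev y$ in shortlex. Both are well-orders that refine length, and in both $x<y$ implies $uxv<uyv$. Everything in this section holds for either order.

\subsection{Skeletons and Annotations}

A \emph{skeleton} is a deterministic pushdown automaton in the following form. It has a set of states $Q$, an initial state $q_0$, a stack alphabet $\Gamma$, and an end marker $\eom\notin\Sigma$. Each state is of one of four kinds.
\begin{itemize}
\item A \emph{reading} state reads a symbol of $\Sigma\cup\{\eom\}$, which determines the next state.
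\item A \emph{pushing} state pushes a fixed symbol and moves to a fixed state.
\item A \emph{popping} state $q$ pops a symbol $\gamma$ and moves to a state $\delta(q,\gamma)$.
\item A \emph{halting} state has no move.
\end{itemize}
We require that for every $w\in\Sigma^*$, the automaton started in $q_0$ with empty stack reads exactly $w\eom$ and halts with empty stack. This is the \emph{complete run} on $w$. The usual removal of blocking and of silent loops \cite{GG66} puts any deterministic pushdown automaton into this form.

A \emph{run} is a finite sequence of consecutive moves. It is \emph{rising} if each of its pops is matched by a push within the run, and \emph{balanced} if, in addition, each of its pushes is matched. A rising run can be executed above any stack. It is determined by its first state, its input and its number of moves. The \emph{ends} of a run are its first and last states.

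An \emph{annotation of width $r$} consists of a row $\iota\in\QQ^{1\times r}$, a column $\varphi_q\in\QQ^{r\times 1}$ for each halting state $q$, and rational $r\times r$ matrices
\[
\rd(q,a),\qquad \push(q,j),\qquad \pop(q,\gamma,j)\qquad(1\le j\le r)
\]
for reading, pushing and popping states $q$, respectively. The index $j$ is a label that is chosen nondeterministically at a push and consulted at the matching pop.

The \emph{weight} $W(\rho)$ of a balanced run $\rho$ is an $r\times r$ matrix. An empty run has weight $I$, a reading move has weight $\rd(q,a)$, and weights multiply under concatenation. If $\rho$ consists of a push of $\gamma$ from $q$, a balanced run $\rho'$, and a pop from $q'$, then
\[
W(\rho)=\sum_{j}\push(q,j)\,W(\rho')\,\pop(q',\gamma,j).
\]
The annotated skeleton \emph{computes} the series $f(w)=\iota W(\rho)\varphi_q$, where $\rho$ is the complete run on $w$ and $q$ is its last state. Such a series is \emph{left-parsable}. A series $g$ is \emph{right-parsable} if $\rev g$ is left-parsable. The \emph{size} of an annotated skeleton is the length of its description, with numbers in binary.

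For example, let $f(w)$ be the absolute difference between the numbers of $a$'s and $b$'s in $w$. A skeleton keeps the current surplus on its stack, and an annotation of width two counts the surplus symbols popped after $\eom$. Since $f=\rev f$, this series is also right-parsable. On the word $a^nb^na^n$, one parser matches the $b$'s with the first block of $a$'s and the other matches them with the last.

\begin{lemma}
\label{lem:closure}
Let $f$ be computed by an annotation of width $r$, and let $u,v$ be recognizable of dimension $d$. Then $w\mapsto f(w)u(w)-v(w)$ is computed by an annotation of width $(r+1)d$ of the same skeleton, which can be constructed in polynomial time.
\end{lemma}
\begin{proof}
For the product with $u$, take the Kronecker product of $\rd(q,a)$, $a\in\Sigma$, with the matrix of $a$ in $u$. Do the same for the initial and final vectors, and take the Kronecker product of all remaining matrices with $I$. To compute $v$, use its matrices for reading letters, use $I$ for reading $\eom$ and for pushing and popping the label $1$, and use $0$ for the other labels. This is correct because every word has a complete run. Now take the direct sum, with a sign.
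\end{proof}

\subsection{Relation to Grammars}

A weighted grammar $G$ \emph{refines} a grammar $G_0$ if some map from the nonterminals of $G$ to those of $G_0$ sends productions to productions. Each production of $G$ has a rational weight, and each nonterminal lying over the start symbol of $G_0$ has a start weight. If $G_0$ is unambiguous, a word has finitely many derivation trees in $G$. The series of $G$ assigns to it the sum over these trees of the product of their weights. With all weights equal to $1$, this is the number of derivation trees.

A grammar is RL($k$) if reversing its right-hand sides gives an LR($k$) grammar.

\begin{lemma}
\label{lem:grammar}
The series of a refinement of an LR$(k)$ grammar is effectively left-parsable. That of a refinement of an RL$(k)$ grammar is effectively right-parsable.
\end{lemma}
\begin{proof}
Take as skeleton Knuth's parser \cite{Knuth65} for $G_0$, with the lookahead kept in its state. Its stack has one entry for each subtree that has been built but not yet attached to a parent. Label each entry for a nonterminal with a nonterminal of $G$ lying over it. During a reduction, the matrix index records the labels popped so far. The push that ends the reduction chooses a production of $G$ with that right-hand side, contributes its weight, and stores its left-hand side. An entry is inspected by popping it and pushing it back with the same label. On acceptance, the label of the root contributes its start weight. After an error the parser reads the remaining input, empties the stack and halts with weight $0$. The labelings of an accepting run then correspond to the derivation trees of $G$, with the same weights. The second claim follows by reversal.
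\end{proof}

\subsection{Basic Runs}

Fix an annotated skeleton of size $N$ and width $r$ computing $f$. Order the balanced runs by their inputs, then by their numbers of moves, then by a fixed order on first states. This is a well-order. Replacing a balanced part of a balanced run by a smaller one with the same ends gives a smaller run, and the weight of the whole depends linearly on the weight of the part.

A balanced run is \emph{basic} if its weight is not a linear combination of weights of smaller balanced runs with the same ends. By well-founded induction, the weight of any other balanced run is a linear combination of weights of smaller \emph{basic} runs with the same ends.

\begin{lemma}
\label{lem:basic}
Let $b=|Q|^2r^2$.
\begin{enumerate}
\item There are at most $b$ basic runs. Each has at most $2^b$ moves, and they can be computed in time $2^{\poly(N)}$.
\item If $f\neq0$, then $f(w)\neq0$ for some $w$ with $|w|<2^b$. Deciding whether $f\neq 0$ is in \textsf{NP}.
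\end{enumerate}
\end{lemma}
\begin{proof}
The weights of the basic runs with given ends are linearly independent, so there are at most $r^2$ of them.

A nonempty balanced run is a reading move, a balanced run enclosed by a push and a pop, or a concatenation of two nonempty balanced runs. In the last two cases the parts are smaller than the whole. If the whole is basic, then so are the parts, by linearity. It follows by induction that the $i$th basic run has at most $2^i$ moves. It also follows that the basic runs can be generated in increasing order. Among the empty runs, the reading moves, and the runs composed in one step from those already found, take the least whose weight is outside the span of the weights already found for its ends. All numbers involved have $2^{\poly(N)}$ bits. This proves (i).

The balanced runs from $q_0$ to halting states are exactly the complete runs. Thus if $f\neq0$, some basic complete run has a nonzero value. This run is specified by at most $b$ composition steps. Its value has numerator and denominator of $2^{\poly(N)}$ bits, so it is nonzero modulo some prime of $\poly(N)$ bits that divides no denominator in the annotation. Guess the steps and the prime, and evaluate.
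\end{proof}

\subsection{Irreducible Prefixes}

A word $\alpha\in\Sigma^*$ is \emph{reducible for $f$} if there are words $\alpha_i<\alpha$ and scalars $c_i$ such that
\[
f(\alpha x)=\sum_i c_i\,f(\alpha_i x)\qquad\text{for all }x\in\Sigma^*.
\]
Every extension to the right of a reducible word is reducible.

\begin{lemma}
\label{lem:reduce}
Suppose that a complete run on an extension of $\alpha$ contains a balanced run $\rho$ that ends in a popping state, is not basic, and is finished before any symbol beyond $\alpha$ is read. Then $\alpha$ is reducible for $f$.
\end{lemma}
\begin{proof}
Write $W(\rho)=\sum_i c_iW(\rho_i)$, where $\rho_i<\rho$ has the same ends as $\rho$. The input of $\rho_i$ is strictly smaller than that of $\rho$. Otherwise $\rho_i$ would be a proper initial part of $\rho$, and the next move of $\rho$ would be an unmatched pop.

By determinism, $\rho$ occurs at the same place in the complete run on $\alpha x$ for every $x$. Replacing it by $\rho_i$ gives another complete run. Since this run reads $\eom$ after $\rho_i$, the input of $\rho_i$ contains no end marker. The new run is therefore the complete run on $\alpha_ix$, for a word $\alpha_i<\alpha$ that does not depend on $x$. Linearity gives the claim.
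\end{proof}

Thus on an irreducible prefix, a stack symbol that is not popped soon is not popped at all. This lets us describe the remaining computation by a product of matrices of fixed size.

\begin{lemma}
\label{lem:prefix}
There are a language $R\subseteq\Sigma^*$, a row $\lambda$, a column $\kappa$ and square matrices $M(a)$, $a\in\Sigma$, with entries in $\ser{\Sigma\cup\{\eom\}}$, such that:
\begin{enumerate}
\item $R$ contains every word all of whose proper prefixes are irreducible for $f$.
\item For $\alpha=a_1\cdots a_\ell$,
\begin{equation}
\lambda M(a_\ell)\cdots M(a_1)\kappa=
\begin{cases}
\sum_{\beta\in\Sigma^*} f(\alpha\beta)\,\beta\eom&\text{if }\alpha\in R,\\
0&\text{otherwise.}
\end{cases}
\label{eq:prefix}
\end{equation}
\item The matrices have size $2^{\poly(N)}$, and $R$ is accepted by a deterministic finite automaton with $2^{\poly(N)}$ states.
\end{enumerate}
\end{lemma}
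\begin{proof}
Let $P$ be the set of words over $\Sigma$ that are prefixes of inputs of basic runs. It contains $\eps$, and $|P|\le2^{\poly(N)}$ by Lemma~\ref{lem:basic}.

We first construct the automaton for $R$. Its states are pairs $e=(q,v)\in Q\times P$, all accepting, and the initial state is $(q_0,\eps)$. A reachable state $(q,v)$ stands for the rising run $\pi_e$ that starts in $q$, reads $v$, and stops with the move that reads the last letter of $v$. If $v=\eps$, this run is empty.

To define the transition from $e=(q,v)$ on $a$, run the skeleton from $q$ with empty stack until it has read $va$. If it fails to do so, the transition is undefined. Otherwise call the resulting rising run $\pi$. An unmatched push in $\pi$ is \emph{old} if the input read after it in $\pi$ is not in $P$. Cut $\pi$ just before the first unmatched push that comes after all the old ones, or at its end if there is no such push. The part after the cut is $\pi_{e'}$ for a pair $e'\in Q\times P$, which we take as the next state. Call the part before the cut $\pi_{e,a}$. It is rising, and its last unmatched push, if it has any, is old.

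Suppose that $\alpha=a_1\cdots a_\ell$ leads through the states $e_0,\ldots,e_\ell$. By induction on $\ell$, the run of the skeleton from $q_0$ through the reading of $a_\ell$ is
\begin{equation}
\pi_{e_0,a_1}\cdots\pi_{e_{\ell-1},a_\ell}\,\pi_{e_\ell}.
\label{eq:pieces}
\end{equation}
If the stack is nonempty when $\pi_{e_\ell}$ begins, its top symbol comes from a push that was found to be old.

Suppose further that the transition from $e_\ell$ on $a$ is undefined. The complete run on $\alpha a$ does read $a$, so before doing so it must pop that top symbol. The balanced run between the push of this symbol and its pop has an input with a prefix outside $P$. It is therefore not basic, and $\alpha$ is reducible by Lemma~\ref{lem:reduce}. This proves (i).

We now construct the matrices. For $p\in Q$, let $Z_p$ be the $r\times|Q|r$ matrix whose block at a popping or halting state $q$ is
\[
\sum_{\rho}W(\rho)\cdot\mathrm{input}(\rho),
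\]
the sum being over the balanced runs from $p$ to $q$. Each word is the input of at most one such run. The other blocks of $Z_p$ are zero. Let $T(\gamma,j)$ be the $|Q|r\times|Q|r$ matrix whose block row at a popping state $q$ is $\pop(q,\gamma,j)Z_{\delta(q,\gamma)}$ and whose other rows are zero. Let $\varphi$ be the column with block $\varphi_q$ at each halting state $q$ and zero elsewhere.

A rising run $\pi$ consists of balanced runs $\rho_0,\ldots,\rho_h$ separated by unmatched pushes, say of $\gamma_1,\ldots,\gamma_h$ from states $q_1,\ldots,q_h$. For labels $\mathbf j=(j_1,\ldots,j_h)$ put
\begin{align*}
W(\pi,\mathbf j)&=W(\rho_0)\,\push(q_1,j_1)\,W(\rho_1)\cdots\push(q_h,j_h)\,W(\rho_h),\\
T(\pi,\mathbf j)&=T(\gamma_h,j_h)\cdots T(\gamma_1,j_1),\\
U(\pi)&=\sum_{\mathbf j}\tr{W(\pi,\mathbf j)}\otimes T(\pi,\mathbf j).
\end{align*}
Since the entries of $W(\pi,\mathbf j)$ are scalars,
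\begin{equation}
U(\pi\pi')=U(\pi')\,U(\pi).
\label{eq:anti}
\end{equation}

Let $\pi$ lead from $q_0$ to $p$ with input $\alpha$. A completion of $\pi$ to a complete run consists of $h+1$ balanced runs separated by the pops of $\gamma_h,\ldots,\gamma_1$. Summing over all completions,
\begin{equation}
\sum_\beta f(\alpha\beta)\,\beta\eom
=\sum_{\mathbf j}\iota\,W(\pi,\mathbf j)\,Z_p\,T(\pi,\mathbf j)\,\varphi
=\lambda_p\,U(\pi)\,(\tr\iota\otimes\varphi),
\label{eq:complete}
\end{equation}
where $\lambda_p$ consists of the rows of $Z_p$ placed side by side.

Finally, index blocks by the reachable states of the automaton. Let $M(a)$ have the block $U(\pi_{e,a})$ in position $(e',e)$ whenever $a$ leads from $e$ to $e'$. Let $\kappa$ have the block $\tr\iota\otimes\varphi$ at the initial state. All other blocks of $M(a)$ and $\kappa$ are zero. Let $\lambda$ have the block $\lambda_pU(\pi_e)$ at $e$, where $p$ is the last state of $\pi_e$. Then \eqref{eq:prefix} follows from \eqref{eq:pieces}, \eqref{eq:anti} and \eqref{eq:complete}. The automaton has at most $|Q||P|$ states and the matrices have size at most $|Q|^2|P|r^2$.
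\end{proof}

\section{Main Results}
\label{sec:main}

We begin with two lemmas on power series over skew fields. The variables $s$ and $t$ commute with each other and with all coefficients. For a ring $E$, say that $\Phi\in E[[t]]$ has \emph{dimension $n$ in $t$ over $E$} if
\[
\Phi=\sum_{j\ge0}\lambda M^j\kappa\;t^j
\]
for a row $\lambda$, a column $\kappa$ and an $n\times n$ matrix $M$ over $E$. We do not require $n$ to be minimal.

\begin{lemma}
\label{lem:rank}
Let $E$ be a skew field. Let $\Phi_1,\ldots,\Phi_k\in E[[t]]$ have dimensions over $E$ with sum at most $m$, and let $c_1,\ldots,c_k\in E[t]$ have degree at most $d$. If $\sum_ic_i\Phi_i\equiv0\pmod{t^{d+m}}$, then $\sum_ic_i\Phi_i=0$.
\end{lemma}
\begin{proof}
Let $(\lambda_i,M_i,\kappa_i)$ represent $\Phi_i$, and write $c_i=\sum_{l\le d}c_{il}t^l$. The coefficient of $t^{d+j}$ in the sum is $\lambda M^j\kappa$, where $M$ is block diagonal with blocks $M_i$, the column $\kappa$ has blocks $\kappa_i$, and the row $\lambda$ has blocks $\sum_lc_{il}\lambda_iM_i^{d-l}$.

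The left $E$-spans of $\{\lambda M^i\mid i<j\}$ increase with $j$, and once two consecutive spans are equal the sequence is constant. Hence the rows $\lambda M^i$ with $i<m$ span all rows $\lambda M^j$. By hypothesis they annihilate $\kappa$, so $\lambda M^j\kappa=0$ for all $j$. The coefficients below $t^d$ vanish by hypothesis.
\end{proof}

\begin{lemma}
\label{lem:separate}
Let $D$ be a skew field and $F,G\in D[[s,t]]$. Suppose that $F$ has dimension $n$ in $s$ over $D[[t]]$ and that $G$ has dimension $n$ in $t$ over $D[[s]]$, where $n\ge1$. If
\[
F\equiv G\pmod{s^{2n}}\qquad\text{and}\qquad F\equiv G\pmod{t^{8n^4}},
\]
then $F=G$.
\end{lemma}
\begin{remark}
The matrices representing $F$ and $G$ may have arbitrary power series as entries. Neither series is assumed to be rational in both variables, so Lemma~\ref{lem:rank} does not apply directly to their difference.
\end{remark}
\begin{proof}
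Write $F=\sum_iF_is^i$ and $G=\sum_iG_is^i$ with $F_i,G_i\in D[[t]]$. We find a linear recurrence for the $F_i$ whose coefficients are polynomials of small degree, and then show that the $G_i$ satisfy it too.

The ring $D[[s]]/(s^{i+1})$ embeds in the $(i+1)\times(i+1)$ matrices over $D$ as the upper triangular Toeplitz matrices, with the coefficient of $s^i$ in the corner. Applying this to the representation of $G$ shows that
\begin{equation}
G_i\text{ has dimension }n(i+1)\text{ in }t\text{ over }D.
\label{eq:Gi}
\end{equation}
In particular, $F_i=G_i$ has dimension $2n^2$ for $i<2n$.

Put $m=2n^2(n+1)$ and $d=nm$. We seek $c_0,\ldots,c_n\in D[t]$ of degree at most $d$ such that
\[
\sum_{i=0}^n c_iF_{i+h}\equiv0\pmod{t^{d+m}},\qquad 0\le h<n.
\]
These are $n(d+m)=(n+1)d$ homogeneous left-linear equations over $D$ in $(n+1)(d+1)$ unknowns, so there is a nonzero solution. Only indices $i+h<2n$ occur, so by Lemma~\ref{lem:rank},
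\begin{equation}
\sum_{i=0}^n c_iF_{i+h}=0
\label{eq:rec}
\end{equation}
for $h<n$. If $F_i=\lambda M^i\kappa$, the left-hand side of \eqref{eq:rec} is $(\sum_ic_i\lambda M^i)M^h\kappa$. It is thus the coefficient of $s^h$ in a series of dimension $n$ in $s$ over the skew field $D((t))$. By Lemma~\ref{lem:rank} again, \eqref{eq:rec} holds for all $h$.

Now consider
\begin{equation}
\Psi=\sum_{h\ge0}s^h\sum_{i=0}^nc_iG_{i+h}
=\sum_{i=0}^nc_is^{-i}\Bigl(G-\sum_{l<i}s^lG_l\Bigr).
\label{eq:Psi}
\end{equation}
Let $E$ be the skew field $D((s))$. The second expression in \eqref{eq:Psi} is a left linear combination of $G,G_0,\ldots,G_{n-1}$ with coefficients in $E[t]$ of degree at most $d$. By \eqref{eq:Gi}, the dimensions of these series in $t$ over $E$ sum to at most $n+n^3\le m$. On the other hand,
\[
d+m=2n^2(n+1)^2\le8n^4,
\]
so $G_i\equiv F_i\pmod{t^{d+m}}$ for every $i$. By \eqref{eq:rec}, the first expression in \eqref{eq:Psi} vanishes modulo $t^{d+m}$. Lemma~\ref{lem:rank} gives $\Psi=0$.

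The differences $H_i=F_i-G_i$ therefore satisfy \eqref{eq:rec} for all $h$. Let $k\le n$ be greatest with $c_k\ne0$. Then $H_i=0$ for $i<k$, and
\[
c_kH_{k+h}=-\sum_{i<k}c_iH_{i+h}.
\]
Since $D[[t]]$ has no zero divisors, all $H_i$ vanish by induction.
\end{proof}

From now on, $f$ is left-parsable and $g$ is right-parsable. They are given by annotated skeletons for $f$ and $\rev g$ of total size $N$. Apply Lemma~\ref{lem:prefix} to $f$, using the shortlex order, to obtain a language $R$. Apply it to $\rev g$, using the mirror order, and let $S$ be the reversal of the resulting language.

\begin{lemma}
\label{lem:cut}
If $f\ne g$, then the shortlex least word on which they differ lies in $RS$.
\end{lemma}
\begin{proof}
Let $w$ be that word. If no prefix of $w$ is reducible for $f$, then $w\in R$ and $\eps\in S$. Otherwise write $w=\alpha\beta$, where $\alpha$ is the shortest reducible prefix. Then $\alpha\in R$. It suffices to show that $\rev\beta$ is irreducible for $\rev g$, for then so are its prefixes, and $\beta\in S$.

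Suppose it is reducible. Then there are polynomials
\[
p=\alpha-\sum_ic_i\alpha_i,\qquad q=\beta-\sum_jd_j\beta_j,
\]
with $\alpha_i<\alpha$ and $\beta_j<\beta$ in shortlex, such that $f(px)=0$ and $g(xq)=0$ for all words $x$. Hence $f(pq)=0=g(pq)$. But $pq$ is $w$ plus a linear combination of smaller words, on which $f$ and $g$ agree. So $f(w)=g(w)$, a contradiction.
\end{proof}

The group algebra over a field of a group with a two-sided invariant total order embeds in a skew field \cite{Neumann49}. The direct product of two free groups has such an order; see \cite{HK91}. Fix a skew field $D$ containing the monoid algebra $\QQ[\Sigma^*\times\Sigma^*]$, and define $F,G\in D[[s,t]]$ by
\begin{align*}
F&=\sum_{\alpha\in R,\ \beta\in S}f(\alpha\beta)\,(\rev\alpha,\beta)\,s^{|\alpha|}t^{|\beta|},&
G&=\sum_{\alpha\in R,\ \beta\in S}g(\alpha\beta)\,(\rev\alpha,\beta)\,s^{|\alpha|}t^{|\beta|}.
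\end{align*}

\begin{lemma}
\label{lem:twotape}
There is a computable number $n\le2^{\poly(N)}$ such that $F$ has dimension $n$ in $s$ over $D[[t]]$ and $G$ has dimension $n$ in $t$ over $D[[s]]$.
\end{lemma}
\begin{proof}
Reversing a deterministic automaton gives an unambiguous one. So $S\eom$ has an unambiguous automaton with $2^{\poly(N)}$ states, in which every $\eom$-transition enters a final state without outgoing transitions. Let $A_y$ be its transition matrix for the word $y$, and let $u$ and $v$ be its initial row and final column. Write $\bar y$ for $y$ with end markers erased. The map
\[
\theta\Bigl(\sum_yc_y\,y\Bigr)=\sum_yc_y\,A_y\,(\eps,\bar y)\,t^{|\bar y|}
\]
is a ring homomorphism from $\ser{\Sigma\cup\{\eom\}}$ to square matrices over $D[[t]]$. It is well defined because $A_y=0$ unless $y\in\Sigma^*\cup\Sigma^*\eom$.

Apply $\theta$ entrywise to \eqref{eq:prefix}, and multiply by $u$ on the left and $v$ on the right. The result is $\sum_{\beta\in S}f(\alpha\beta)\,(\eps,\beta)\,t^{|\beta|}$ if $\alpha\in R$, and $0$ otherwise. The elements $(a,\eps)$ commute with all values of $\theta$. Therefore
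\[
F=\sum_{\ell\ge0}u\,\theta(\lambda)\Bigl(\sum_{a\in\Sigma}(a,\eps)\,\theta(M(a))\Bigr)^{\ell}\theta(\kappa)\,v\;s^\ell,
\]
which is the required representation.

Since $g(\alpha\beta)=\rev g(\rev\beta\rev\alpha)$, the same argument applies to $\rev g$, with $\rev S$ and $\rev R$ in place of $R$ and $S$. Exchanging $s$ with $t$ and the two factors of $\Sigma^*\times\Sigma^*$ gives the representation of $G$. Pad the smaller representation with zeros.
\end{proof}

We can now characterize equality.

\begin{theorem}
\label{thm:criterion}
Let $f$ be left-parsable and $g$ right-parsable, and let $R$, $S$ and $n$ be as above. The following are equivalent:
\begin{enumerate}
\item $f=g$.
\item $f(\alpha\beta)=g(\alpha\beta)$ for all $\alpha\in R$ and $\beta\in S$.
\item $f(\alpha\beta)=g(\alpha\beta)$ for all $\alpha\in R$ and $\beta\in S$ with $\min(|\alpha|,|\beta|)<8n^4$.
\end{enumerate}
\end{theorem}
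\begin{proof}
Clearly (i) implies (iii). If (iii) holds, then $F$ and $G$ satisfy both congruences of Lemma~\ref{lem:separate}, so $F=G$ by Lemmas \ref{lem:separate} and~\ref{lem:twotape}. The elements $(\rev\alpha,\beta)$ of $D$ are linearly independent over $\QQ$, which gives (ii). Finally, (ii) implies (i) by Lemma~\ref{lem:cut}.
\end{proof}

Condition (iii) still concerns infinitely many words. Once the short member of the pair is fixed, however, one of the two pushdown automata can be replaced by a finite automaton.

\begin{theorem}
\label{thm:main}
Equality of a left-parsable series $f$ and a right-parsable series $g$, given by annotated skeletons of total size $N$, is decidable and belongs to \textsf{coNEXPTIME}. If $f\ne g$, they differ on a word of length at most $2^{2^{\poly(N)}}$.
\end{theorem}
\begin{proof}
Let $k=8n^4$. By Theorem~\ref{thm:criterion}, $f\neq g$ if and only if they differ on $\alpha S$ for some word $\alpha$ with $|\alpha|<k$, or on $R\beta$ for some word $\beta$ with $|\beta|<k$. Reversal exchanges the two cases, so we treat the first.

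Fix $\alpha$. Let $\lambda',M',\kappa'$ be the data of Lemma~\ref{lem:prefix} for $\rev g$. By \eqref{eq:prefix}, for $\beta=b_1\cdots b_\ell$, the coefficient of the word $x=\rev\alpha\eom$ in
\begin{equation}
\lambda'M'(b_1)\cdots M'(b_\ell)\kappa'
\label{eq:fixed}
\end{equation}
is $g(\alpha\beta)$ if $\beta\in S$, and $0$ otherwise. Map a series to the upper triangular matrix whose $(i,j)$ entry, for $0\le i\le j\le|x|$, is its coefficient at the factor of $x$ between positions $i$ and $j$. This is a ring homomorphism into rational matrices. Apply it to \eqref{eq:fixed} and take the corner entry. After adding states to read $\alpha$, we find that the series $v_\alpha$, equal to $g$ on $\alpha S$ and to $0$ elsewhere, is recognizable of dimension $2^{\poly(N)}$. So is the characteristic series $u_\alpha$ of $\alpha S$.

By Lemma~\ref{lem:closure},
\[
h_\alpha(w)=f(w)u_\alpha(w)-v_\alpha(w)
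\]
is computed by an annotation of width $2^{\poly(N)}$ of the skeleton of $f$. It is nonzero exactly on those words of $\alpha S$ where $f$ and $g$ differ. Lemma~\ref{lem:basic}(ii) gives the length bound.

This annotation can be constructed from $\alpha$ in time $2^{\poly(N)}$. The basic runs are computed by Lemma~\ref{lem:basic}(i). The transitions in Lemma~\ref{lem:prefix}, and the coefficients of the matrices $Z_p$ at factors of $x$, are found by simulating the skeleton from an empty stack on words of length $\ell\le2^{\poly(N)}$. By the usual repeated-state argument, such a simulation either stops within $(\ell+1)2^{O(|Q|)}$ moves or loops without reading. The images of the matrices $U(\pi)$ are then products of exponentially many explicit rational matrices, by \eqref{eq:anti}. Their entries have $2^{\poly(N)}$ bits.

To verify $f\neq g$, guess the case and the short word, construct the annotation, and apply the \textsf{NP} test of Lemma~\ref{lem:basic}(ii) to it.
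\end{proof}

\begin{corollary}
\label{cor:main}
The following problems are decidable.
\begin{enumerate}
\item Multiplicity equivalence, and more generally equality of the series with rational weights, for a refinement of a given LR$(k)$ grammar and a refinement of a given RL$(k)$ grammar.
\item Language equivalence of two such grammars.
\item Equivalence of two weighted visibly pushdown automata, each with its own partition of the alphabet into calls, returns and internal letters.
\item Whether a left-parsable series is invariant under reversal.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:grammar} and Theorem~\ref{thm:main}.

For (ii), apply the bottom-up subset construction \cite{McN67} to a refinement $G$ of $G_0$. It labels each node of a derivation tree of $G_0$ with the set of nonterminals of $G$ that can derive the subtree there. Give start weight $1$ to the sets containing the start symbol of $G$ and $0$ to the others. The result is a refinement of $G_0$ whose series is the characteristic series of the language of $G$, so (i) applies.

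For (iii), such an automaton is an annotation of the skeleton that pushes on calls, pops on returns, and gives weight $0$ to words that are not well matched. Its reversal is of the same kind, with calls and returns exchanged and matrices transposed.

For (iv), take $g=\rev f$.
\end{proof}

\section{Conclusion}

We have shown that equality is decidable for context-free series whose parse shapes can be found deterministically from opposite ends of the word. No relation between the two parsers and no bound on ambiguity or nesting is needed.

For these grammars the infinitary rule of \cite{GHK13} can be cut off at a computable stage. Write $0x.p=0$ and $(n{+}1)x.p=p[x/nx.p]$ for the approximants of $\mu x.p$. A word of length $\ell$ in the language of $\mu x.p$ already belongs to that of $(\ell{+}1)x.p$. This follows by induction on $\ell$, since at the first stage where a word appears, only proper factors of it are substituted for $x$. Now let the languages of $\mu x.p$ and $\mu x.q$ be given by refinements of an LR($k$) and an RL($k$) grammar, respectively. Let $n$ exceed the length bound of Theorem~\ref{thm:main} for their characteristic series. Then in the context-free languages,
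\[
\mu x.p=\mu x.q\quad\Longleftrightarrow\quad nx.p\le\mu x.q\ \text{ and }\ nx.q\le\mu x.p.
\]

The opposite directions are essential to Lemma~\ref{lem:cut}. If both parsers read from the left, rewriting a prefix for one of them changes the stack of the other, and the rules no longer commute. Deciding equality of two left-parsable series would contain both S\'enizergues's theorem and the equivalence of weighted tree automata. We leave this open, as a natural next step toward the full multiplicity equivalence problem.

\end{document}
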